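\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cP{{\mathcal P}}
\def\ov{\overline}
\def\bi{\overline{\imath}}
\def\bj{\overline{\jmath}}
\def\la{\lambda}
\def\ext{{\textstyle\bigwedge}}

\begin{document}

\title[Bideterminants and the orthogonal group]{An elementary proof of the
bideterminant basis theorem for the orthogonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an infinite field of characteristic not 2. We give a short proof of
Cliff's theorem that the $O(n)$-standard bideterminants form a basis of
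$K[O(n)]$, and we obtain the associated bimodule filtration. The proof treats
all such fields at once, and uses neither base change nor the representation
theory of the complex orthogonal group.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an infinite field of characteristic not 2. By the work of Mead
\cite{M} and Doubilet-Rota-Stein \cite{DRS}, the standard bideterminants are a
basis of the polynomial functions on $n\times n$ matrices, and De
Concini-Eisenbud-Procesi \cite{DEP} showed that this basis is adapted to a
filtration by tensor products of Schur modules. Cliff \cite{C} found the
orthogonal analogue: the bideterminants $[S:T]$ for which $S$ and $T$ are
$O(n)$-standard tableaux of King-Welsh \cite{KW} are a basis of $K[O(n)]$, and
there is a corresponding filtration.

In \cite{C}, spanning is proved by Mead's method together with a long expansion
of sums of bideterminants, which is applied in turn to four kinds of
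non-standard tableaux. Linear independence is proved first at characteristic 0,
from Weyl's irreducible $O(n)$-modules and the bases found for them in
\cite{KW}, which depend on work of Proctor. Odd characteristic is then reached
through a theorem of Chevalley on integral forms. Yang \cite{Y} has recently
adapted this straightening method to some related rings; there too, independence
comes from the complex group.

Our aim is to give a simpler proof. The results are Theorems \ref{basis} and
\ref{filtration}. For the second of these the basic tableau of \cite{C} has to
be changed; see Remark \ref{correction}.

We first prove spanning. We straighten monomials in an exterior algebra instead
of bideterminants, so that the terms of smaller shape never have to be computed.
All the relations we need, including those for $GL(n)$, come from the fact that
$(1+z)(1-z)=1$ when $z^2=0$.

We then prove linear independence. A subgroup of the form
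$(K^\times)^b\times\{\pm1\}^{n-2b}$ gives an element of the group algebra which
isolates the terms of largest shape in a relation. Used for $O(n-1)$, such
elements bound the dimensions of the Schur modules of $O(n)$ from below. Used
for $O(n)$, they then give the theorem. Beyond linear algebra, the only result
we quote is that an orthogonal transformation is a product of at most $n$
reflections.

Several ingredients have earlier sources. Summing over substitutions which avoid
a set of absent letters, as in Lemma \ref{main}, is the method of Berele
\cite{B}, \cite{KW} and \cite{C}. For the symplectic group it was carried out
without denominators by Donkin \cite{Don} and Oehms \cite{O}; see also Tange
\cite{T}. The operators of Section 3 are those of skew Howe duality \cite{H},
\cite{AR}. Our group algebra elements play the part of the Capelli operators of
D\'esarm\'enien-Kung-Rota \cite{DKR}. The auxiliary tableaux of Section 5, which
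encode the branching rule for $O(n,{\mathbb C})$, and their relation to standard
tableaux, go back to Proctor \cite{Pro}. McGovern \cite{McG} uses that branching
rule to obtain tableau bases over ${\mathbb C}$. We need only an inequality in
its place, and we prove this directly over $K$.

\section{Preliminaries}

Let $n\ge1$ and $m=\lfloor n/2\rfloor$. Let $\cI$ be the ordered set
$\ov1<1<\cdots<\ov m<m$, followed by a last element $0$ if $n$ is odd. The bar
is regarded as an involution of $\cI$ fixing $0$. Let $V$ have basis
$\{v_j:j\in\cI\}$ and bilinear form $\langle v_i,v_j\rangle=\delta_{i,\bj}$, and
let $G=O(n)$ be its group of isometries. The matrix $Q$ of the form lies in $G$,
and $g^t=Qg^{-1}Q$ for $g\in G$, so $G$ is closed under transposition. The ring
$K[O(n)]$ consists of the functions on $G$ which are polynomials in the matrix
entries $X(i,j)$. It is a bimodule, with $(g_1fg_2)(h)=f(g_2hg_1)$. The group
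algebra of $G$ is written $KG$.

Partitions have at most $n$ parts, and may be empty. The size of $\la$ is
$|\la|$, and its column lengths are $\la_1',\la_2',\ldots$. We call $\la$
{\em admissible} if $\la'_1+\la'_2\le n$. Let $\lhd$ be the dominance order, and
fix any partial order on partitions such that
$$\mu<\la\quad\mbox{whenever}\quad |\mu|<|\la|,\quad\mbox{or}\quad
|\mu|=|\la|\mbox{ and }\mu\lhd\la.$$
Each partition then has only finitely many predecessors.

A $\la$-{\em tableau} $T$ is a filling of the diagram of $\la$ by elements of
$\cI$, which we always require to increase strictly down the columns. We write
$T(r,c)$ for the entry in row $r$ and column $c$, and $T_c$ for the set of
entries of column $c$. If the rows increase weakly, $T$ is
$GL(n)$-{\em standard}. For $1\le i\le m$, let $\alpha_i$ and $\beta_i$ count
the entries $\le i$ in $T_1$ and $T_2$. Following \cite{KW} and \cite{C}, a
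$GL(n)$-standard tableau of admissible shape is $O(n)$-{\em standard} if, for
$1\le i\le m$,
\begin{enumerate}
\item[(OS 1)] $\alpha_i+\beta_i\le2i$;
\item[(OS 2)] if $\alpha_i+\beta_i=2i$, $\alpha_i>\beta_i$, $T(\alpha_i,1)=i$
and $T(\beta_i,2)=\bi$, then $\bi\in T_1$;
\item[(OS 3)] if $\alpha_i=\beta_i=i$, $T(i,1)=\bi$ and $T(i,c)=i$, then
$\bi\in T_c$.
\end{enumerate}

For $\la$-tableaux $S$ and $T$, the {\em bideterminant} $[S:T]\in K[O(n)]$ is
the product over $c$ of the minors of $X$ with rows $S_c$ and columns $T_c$. It
is $O(n)$-{\em standard} if $S$ and $T$ are. The empty shape gives the constant
1. Note that $[S:T](g^t)=[T:S](g)$. Let $A(\le\la)$ and $A(<\la)$ be the spans
of all bideterminants of shapes $\le\la$ and $<\la$, respectively.

Let $\Lambda$ be the exterior algebra on generators $x_{j,c}$, where $j\in\cI$
and $c\ge1$. The group $G$ acts on $\Lambda$ by algebra automorphisms,
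transforming the $x_{j,c}$, for each $c$, as it does the $v_j$. For a tableau
$T$, let $x_T$ be the product of the $x_{T(r,c),c}$, taken down successive
columns. The monomials $x_T$ of shape $\la$ are a basis of a submodule
$$E^\la=\ext^{\la'_1}V\otimes\ext^{\la'_2}V\otimes\cdots$$
of $\Lambda$. If $\{x_S^*\}$ is the dual basis, then
\begin{equation}\label{coeff}
[S:T](g)=x_S^*(gx_T).
\end{equation}
Thus the bideterminants of shape $\la$ span the matrix coefficients of $E^\la$.
Let $R^\la$ be the sum of the images of all $G$-homomorphisms $E^\mu\to E^\la$
with $\mu<\la$.

\begin{lemma}\label{transfer}
If $x_T\equiv\sum_Ua_Ux_U$ modulo $R^\la$, then for every $\la$-tableau $S$,
$$[S:T]\equiv\sum_Ua_U[S:U],\qquad [T:S]\equiv\sum_Ua_U[U:S]
\pmod{A(<\la)}.$$
\end{lemma}
\begin{proof}
If $\psi:E^\mu\to E^\la$ is a homomorphism and $y\in E^\mu$, then the function
$g\mapsto x_S^*(g\psi(y))=(x_S^*\psi)(gy)$ is a matrix coefficient of $E^\mu$.
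This gives the first congruence, and the second is its transpose.
\end{proof}

\section{Main Technical Result}

Fix two columns $p<q$, and write $x_j=x_{j,p}$, $y_j=x_{j,q}$. We consider two
families of operators $\{z_j:j\in\cI\}$ on $\Lambda$.

\smallskip
{\em Type I.} The operator $z_j$ is the derivation which sends $x_j$ to $y_j$
and the other generators to 0. Thus it replaces $x_j$ by $y_j$ in a monomial.

{\em Type II.} The operator $z_j$ is multiplication by $x_{\bj}y_j$.
\smallskip

In each family the operators commute and have square 0. For subsets $B$ and $D$
of $\cI$, put
$$z_B=\prod_{j\in B}z_j,\qquad z_D^{(s)}=\sum_{B\subseteq D,\ \#B=s}z_B.$$

The operators $z_\cI^{(s)}$ commute with $G$. In type I, they are the
homogeneous components of $\prod_j(1+z_j)$, which is the substitution
$x_j\mapsto x_j+y_j$ for all $j$. In type II, $z_\cI^{(s)}$ is multiplication by
$$(-1)^{s(s-1)/2}\sum_{j_1<\cdots<j_s}
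x_{\bj_1}\cdots x_{\bj_s}\,y_{j_1}\cdots y_{j_s}.$$
This element is invariant, since the $v_{\bj_1}\wedge\cdots\wedge v_{\bj_s}$ and
the $v_{j_1}\wedge\cdots\wedge v_{j_s}$ are dual bases for the invariant form on
$\ext^sV$.

\begin{lemma}\label{main}
Let $T$ be a $\la$-tableau and $\cJ$ a subset of $\cI$. Suppose that
\begin{align*}
\#(T_q\cap\cJ)&>\#(T_p\cap\cJ)&&\mbox{in type I},\\
\#(T_q\cap\cJ)&>\#\cJ-\#(T_p\cap\ov\cJ)&&\mbox{in type II}.
\end{align*}
Let $A$ be the set of $j\in\cJ$ such that $x_T$ is in the image of $z_j$. Then
$x_T=z_Aw$, where $w$ is a monomial up to sign, and
\begin{equation}\label{relation}
\sum_Bz_Bw\in R^\la,
\end{equation}
where $B$ runs over the subsets of $A\cup(\cI-\cJ)$ with $\#B=\#A$.
\end{lemma}
\begin{proof}
Let $C$ be the set of $j\in\cJ$ with $z_jx_T\ne0$. For $j\in\cJ$, membership of
$A$ and $C$ is decided as follows.
$$\begin{array}{l|c|c}
 & j\in A & j\in C\\ \hline
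\mbox{type I} & j\in T_q,\ j\notin T_p & j\notin T_q,\ j\in T_p\\
\mbox{type II} & j\in T_q,\ \bj\in T_p & j\notin T_q,\ \bj\notin T_p
\end{array}$$
In both types the hypothesis says that $a=\#A$ is greater than $\#C$. Different
$z_j$ involve disjoint pairs of generators. Hence $w$ exists, and $z_jw=0$ for
$j\in\cJ-(A\cup C)$. The sum in (\ref{relation}) is therefore
$z^{(a)}_{\cI-C}w$.

Compare coefficients of $t^a$ in the identity
$$\prod_{j\in\cI-C}(1+tz_j)=\prod_{j\in\cI}(1+tz_j)\prod_{j\in C}(1-tz_j).$$
Since $z_C^{(a)}=0$, we get
$$z_{\cI-C}^{(a)}w=\sum_{s=1}^a(-1)^{a-s}z_\cI^{(s)}\bigl(z_C^{(a-s)}w\bigr).$$
The element $z_C^{(a-s)}w$ lies in the tensor product of exterior powers
obtained from $E^\la$ by changing the degrees $\la'_p,\la'_q$ to
$\la'_p+s,\la'_q-s$ in type I, and to $\la'_p-s,\la'_q-s$ in type II. This
module is 0 or is isomorphic to some $E^\mu$, with $\mu\lhd\la$ in type I and
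$|\mu|<|\la|$ in type II. So $z_\cI^{(s)}$ maps it into $R^\la$.
\end{proof}

\section{$O(n)$-straightening}

Let $\rho(j)\in\{1,\ldots,n\}$ be the position of $j$ in $\cI$. Define the
{\em height} of the generator $x_{j,c}$ to be
$$\bigl(\lceil\rho(j)/2\rceil,\ c\rho(j)\bigr)\in{\mathbb Z}^2,$$
and the height of a monomial to be the sum of the heights of its factors.
Heights are ordered lexicographically. When $z_j$ does not annihilate a
monomial, it adds to its height
$$\bigl(0,\ (q-p)\rho(j)\bigr)\mbox{ in type I},\qquad
\bigl(2\lceil\rho(j)/2\rceil,\ p\rho(\bj)+q\rho(j)\bigr)\mbox{ in type II}.$$
Since $p<q$, both of these are strictly increasing functions of $j\in\cI$.

\begin{theorem}\label{straight}
The monomials $x_T$, where $T$ is $O(n)$-standard of shape $\la$, span $E^\la$
modulo $R^\la$.
\end{theorem}
\begin{proof}
Suppose that $T$ is not $O(n)$-standard. By downward induction on height, it is
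enough to write $x_T$, modulo $R^\la$, as a linear combination of monomials of
greater height.

If Lemma \ref{main} applies with $\cJ$ an initial segment of $\cI$, then
(\ref{relation}) is such an expression, because $A$ consists of the smallest
elements of $A\cup(\cI-\cJ)$. If $T(r,c)>T(r,c+1)$, the lemma applies in type I
to columns $c$ and $c+1$, with $\cJ=\{j\le T(r,c+1)\}$. It applies in type II to
columns 1 and 2 in the following cases.
\begin{enumerate}
\item[(a)] If $\la$ is not admissible, take $\cJ=\cI$.
\item[(b)] If (OS 1) fails at $i$, take $\cJ=\{j\le i\}$.
\item[(c)] If (OS 2) fails at $i$, take $\cJ=\{j\le\bi\}$. Here
$\#(T_2\cap\cJ)=\beta_i$, $\#(T_1\cap\ov\cJ)=\alpha_i$ and $\#\cJ=2i-1$.
\end{enumerate}

It remains to consider a failure of (OS 3), at $i$ and in column $c$. Take $p=1$
and $q=c$. We have $i\notin T_1$ and $\bi\notin T_c$, so interchanging the
entries $T(i,1)=\bi$ and $T(i,c)=i$ gives a tableau $T^*$. For a suitable
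monomial $u$,
$$x_T=\pm x_{\bi}y_iu,\qquad x_{T^*}=\pm x_iy_{\bi}u.$$
With $\cJ=\{j\le\bi\}$ we have
$$\#(T^*_c\cap\cJ)=i,\qquad\#(T^*_1\cap\cJ)=i-1,\qquad\#(T^*_1\cap\ov\cJ)=i,$$
so Lemma \ref{main} applies to $T^*$ in both types. In each type, $\bi$ is the
largest element of $A$ and $i$ is the smallest element of $\cI-\cJ$. Hence the
lowest term of (\ref{relation}) has $B=A$, the next has
$B=(A-\{\bi\})\cup\{i\}$, and all other terms are higher than these two. Up to a
common sign, the two terms are
\begin{align*}
(z_{\bi}+z_i)(x_ix_{\bi}u)&=x_iy_{\bi}u-x_{\bi}y_iu&&\mbox{in type I},\\
(z_{\bi}+z_i)(u)&=x_iy_{\bi}u+x_{\bi}y_iu&&\mbox{in type II}.
\end{align*}
Subtracting one relation from the other, we express $2x_T$ by higher monomials
modulo $R^\la$.
\end{proof}

\begin{example}
Let $n=3$, and let $T$ have the single row $\ov1\ 1$. The two relations in the
last step are $x_1y_{\ov1}-x_{\ov1}y_1\equiv0$ and
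$x_1y_{\ov1}+x_{\ov1}y_1+x_0y_0\equiv0$. They give $x_T\equiv-\frac12x_0y_0$.
\end{example}

\begin{cor}\label{span}
The $O(n)$-standard bideterminants of shapes $\le\la$ span $A(\le\la)$, and
those of all shapes span $K[O(n)]$.
\end{cor}
\begin{proof}
By Theorem \ref{straight} and Lemma \ref{transfer}, we can straighten first $T$
and then $S$ in $[S:T]$, modulo $A(<\la)$. Now use induction on $\la$. For the
last statement, every monomial in the $X(i,j)$ is a bideterminant with at most
one row.
\end{proof}

\section{Orthogonal Schur Modules}

In this section $\la$ is admissible. Let $T^\la$ be the $\la$-tableau whose
column $c$ consists of the first $\la'_c$ terms of the list
$$\ov1,\ \ov2,\ \ldots,\ \ov m,\ 0,\ m,\ \ldots,\ 2,\ 1,$$
where 0 is omitted if $n$ is even. The left and right {\em orthogonal Schur
modules} $L_O^\la$ and ${}^\la L_O$ are the spans of the $[T^\la:T]$ and of the
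$[T:T^\la]$, for all $\la$-tableaux $T$. Write $x_\la=x_{T^\la}$. By
(\ref{coeff}), $L_O^\la$ is the image of the $G$-homomorphism
$$F_\la:E^\la\to K[O(n)],\qquad F_\la(x)(g)=x_\la^*(gx).$$

We will use two well-known facts, whose proofs we recall.

\begin{lemma}\label{facts}
(i) If $W$ has a non-degenerate symmetric bilinear form and $0\le k\le\dim W$,
then $\ext^kW$ is an irreducible $O(W)$-module.

(ii) The polynomial functions on $SO(n)$ form an integral domain.
\end{lemma}
\begin{proof}
(i) Choose an orthogonal basis $\{e_r\}$ of $W$. The group of sign changes acts
on the exterior products $e_I$ by distinct characters, so a non-zero submodule
contains some $e_I$. For $r\in I$ and $s\notin I$, choose $t\ne0$ such that
$e_r+te_s$ is not isotropic. The reflection in this vector sends $e_I$ to a
combination of $e_I$ and $e_{(I-\{r\})\cup\{s\}}$, in which the latter has
non-zero coefficient. So the submodule contains every $e_I$.

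(ii) By the Cartan-Dieudonn\'e theorem \cite[I.7.1]{L}, each element of $O(n)$
is a product of at most $n$ reflections. So $SO(n)$ is the set of products of
exactly $2n$ reflections. The reflection in a vector depends rationally on that
vector. As $K$ is infinite, this embeds the polynomial functions on $SO(n)$ in
the field of rational functions on $V^{2n}$.
\end{proof}

\begin{lemma}\label{projector}
There is an element $\pi_\la\in KG$ which annihilates $E^\mu$ unless
$\mu\ge\la$, and such that $\pi_\la x=x_\la^*(x)\,x_\la$ for $x\in E^\la$.
\end{lemma}
\begin{proof}
Let $b=\la'_2$. Put $u_r=v_{\ov r}$ and $u_{n+1-r}=v_r$ for $1\le r\le b$. Let
$W$ be the span of the remaining $v_j$, and let $u_{b+1},\ldots,u_{n-b}$ be an
orthogonal basis of $W$. Let $H$ be the subgroup of $G$ consisting of the maps
$u_r\mapsto t_ru_r$, where
$$t_{n+1-r}=t_r^{-1}\quad(r\le b),\qquad t_r=\pm1\quad(b<r\le n-b).$$
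The monomials formed from the basis $\{u_r\}$ are eigenvectors of $H$. In
particular
$$u_\la=(u_1\wedge\cdots\wedge u_{\la_1'})\otimes
(u_1\wedge\cdots\wedge u_{\la_2'})\otimes\cdots\in E^\la$$
has character $\chi=\prod_rt_r^{\la_r}$.

Suppose that such a monomial in $E^\mu$ has character $\chi$, and that $u_r$
occurs in it $k_r$ times. Then
$$k_r-k_{n+1-r}=\la_r\quad(r\le b),\qquad
k_r\equiv\la_r\ (\mbox{mod }2)\quad(b<r\le n-b),$$
since $\la_r=0$ for $r>n-b$ by admissibility. As $\la_r\le1$ for $r>b$, it
follows that $k_r\ge\la_r$ for all $r$. So either $|\mu|>|\la|$, or $k_r=\la_r$
for all $r$. In the second case $\la\unlhd\mu$, because the letters
$1,\ldots,r$ of a filling with increasing columns lie in its first $r$ rows; and
if $\mu=\la$ the monomial must be $u_\la$. Thus $\chi$ occurs in $E^\mu$ only if
$\mu\ge\la$, and it occurs once in $E^\la$.

By linear independence of characters, there is an element $\pi\in KH$ on which
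$\chi$ is 1, and on which the finitely many other characters occurring in the
$E^\mu$ with $|\mu|\le|\la|$ are 0. It annihilates $E^\mu$ unless $\mu\ge\la$.
On $E^\la$ it is given by $\pi x=u_\la^*(x)\,u_\la$, where $u_\la^*(x)$ is the
coefficient of $u_\la$ in $x$.

We now return to the basis $\{v_j\}$. The subspace
$$N=\bigl(u_1\wedge\cdots\wedge u_b\wedge\ext^{\la_1'-b}W\bigr)\otimes
(u_1\wedge\cdots\wedge u_{\la_2'})\otimes\cdots$$
of $E^\la$ contains $u_\la$ and $x_\la$. In either basis it is spanned by
monomials, and the other monomials span the same $O(W)$-stable complement, on
which $u_\la^*$ and $x_\la^*$ vanish. By Lemma \ref{facts}(i), $N$ and its dual
are irreducible for $O(W)$. So the group algebra of $O(W)$ has elements
$\sigma,\tau$ with $\sigma u_\la=x_\la$ and $u_\la^*\circ\tau=x_\la^*$. Take
$\pi_\la=\sigma\pi\tau$.
\end{proof}

For $x\in E^\la$ and $g\in G$ we now have
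\begin{equation}\label{pi}
\pi_\la gx=F_\la(x)(g)\,x_\la.
\end{equation}
Since $\pi_\la$ annihilates the submodule $R^\la$, this shows that
$F_\la(R^\la)=0$. The next consequence of (\ref{pi}) will be used twice.

\begin{lemma}\label{separate}
For each admissible $\la$, let $Y^\la$ be a subspace of $E^\la$ on which $F_\la$
is injective, and let $\{\phi_{\la,k}\}$ be a family, possibly empty, of
homomorphisms from $E^\la$ to a fixed $G$-module $M$. Suppose that, for each
$\la$, the vectors $\phi_{\la,k}(x_\la)$ are linearly independent. Then the map
$\bigoplus_{\la,k}Y^\la\to M$ given by the $\phi_{\la,k}$ is injective.
\end{lemma}
\begin{proof}
Suppose that $\sum_{\mu,k}\phi_{\mu,k}(y_{\mu,k})=0$, with $y_{\mu,k}\in Y^\mu$
not all 0. Let $\la$ be maximal such that some $y_{\la,k}\ne0$. Applying
$\pi_\la g$, we get
$$\sum_kF_\la(y_{\la,k})(g)\,\phi_{\la,k}(x_\la)=0\quad\mbox{for all }g\in G.$$
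So every $F_\la(y_{\la,k})$ is 0, and hence so is every $y_{\la,k}$, a
contradiction.
\end{proof}

Let $\cP_n(\la)$ be the set of $GL(n)$-standard $\la$-tableaux such that, for
each $k\le n$, the first two columns together have at most $k$ entries from the
first $k$ elements of $\cI$.

\begin{lemma}\label{branch}
We have $\dim L_O^\la\ge\#\cP_n(\la)$.
\end{lemma}
\begin{proof}
Write $d_n(\la)=\dim L_O^\la$ and use induction on $n$. If $n=1$, both sides are
1. Let $n>1$, and let $\Gamma$ be the set of partitions $\mu$ such that
$\mu_1'+\mu_2'\le n-1$ and $\la'_c-\mu'_c\in\{0,1\}$ for all $c$. Deleting the
last element of $\cI$ from our tableaux shows that
$\#\cP_n(\la)=\sum_{\mu\in\Gamma}\#\cP_{n-1}(\mu)$. So it is enough to prove
that
\begin{equation}\label{inequality}
d_n(\la)\ge\sum_{\mu\in\Gamma}d_{n-1}(\mu).
\end{equation}

Let $e=v_0$ if $n$ is odd, and $e=v_{\ov m}-\frac12v_m$ if $n$ is even. Then
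$V'=e^\perp$ is the space of Section 2 in dimension $n-1$; for $n$ even, its
last basis vector is $v_{\ov m}+\frac12v_m$. So the stabilizer of $e$ is
$O(n-1)$. For $\mu\in\Gamma$, form $E^\mu$ and $x_\mu$ from $V'$. Exterior
multiplication by $e$, in each column with $\mu'_c<\la'_c$, is an
$O(n-1)$-homomorphism $\psi_\mu:E^\mu\to E^\la$. Let
$\phi_\mu=F_\la\psi_\mu:E^\mu\to L_O^\la$.

We claim that $\phi_\mu(x_\mu)\ne0$. We have
$\psi_\mu(x_\mu)=w_1\otimes w_2\otimes\cdots$, where each $w_c$ is a non-zero
eigenvector of the reflection $s$ in $e$. Hence $\phi_\mu(x_\mu)=\prod_cf_c$,
where $f_c(g)$ is a fixed coordinate of $gw_c\in\ext^{\la'_c}V$. By Lemma
\ref{facts}(i), $f_c$ is not 0 on $O(n)$. Since $f_c(gs)=\pm f_c(g)$, it is not
0 on $SO(n)$. The claim follows from Lemma \ref{facts}(ii).

Now apply Lemma \ref{separate} to the group $O(n-1)$ and the maps $\phi_\mu$,
with $Y^\mu$ a vector space complement to the kernel of $F_\mu$. This gives
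(\ref{inequality}).
\end{proof}

\begin{lemma}\label{count}
There are at most $\#\cP_n(\la)$ tableaux of shape $\la$ which are
$O(n)$-standard.
\end{lemma}
\begin{proof}
An $O(n)$-standard tableau $T$ satisfies the condition defining $\cP_n(\la)$ for
even $k$ and for $k=n$. For $1\le i\le m$, call $i$ {\em bad} if the condition
fails for $k=2i-1$. In that case, by (OS 1) at $i-1$ and at $i$, both $T_1$ and
$T_2$ contain $\bi$, neither contains $i$, and $\alpha_i+\beta_i=2i$. For each
bad $i$ make the following change.
\begin{enumerate}
\item[(a)] If $\alpha_i>\beta_i$, replace the $\bi$ in column 1 by $i$.
\item[(b)] If $\alpha_i=\beta_i=i$, replace each $\bi$ in row $i$, except the
first, by $i$.
\end{enumerate}
Entries below a changed entry are greater than $i$, and in (a) so are the
entries to its right. So the result $T'$ is $GL(n)$-standard. It has the same
$\alpha_i$ and $\beta_i$ as $T$, and no bad index, so $T'\in\cP_n(\la)$.

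We can recover $T$ from $T'$. Indeed, $T'$ violates (OS 2) at $i$ exactly when
(a) was used, and violates (OS 3) at $i$ exactly when (b) was used. In (a) the
changed entry is the $i$ in column 1. In (b), since $T$ satisfies (OS 3), the
changed entries are those $i$ in row $i$ which have no $\bi$ above them.
\end{proof}

\begin{prop}\label{schur}
As $T$ runs over the $O(n)$-standard $\la$-tableaux, the $[T^\la:T]$ form a
basis of $L_O^\la$, and the $[T:T^\la]$ form a basis of ${}^\la L_O$.
\end{prop}
\begin{proof}
Since $F_\la(R^\la)=0$, these $[T^\la:T]=F_\la(x_T)$ span $L_O^\la$, by Theorem
\ref{straight}. By Lemmas \ref{branch} and \ref{count} there are at most
$\dim L_O^\la$ of them. Transposition gives the statement for ${}^\la L_O$.
\end{proof}

\section{Linear Independence and Filtrations}

\begin{theorem}\label{basis}
Let $K$ be an infinite field of characteristic not 2. The $O(n)$-standard
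bideterminants form a $K$-basis of $K[O(n)]$.
\end{theorem}
\begin{proof}
They span, by Corollary \ref{span}. For each $O(n)$-standard tableau $S$ of
shape $\la$, define a homomorphism
$$\phi_{\la,S}:E^\la\to K[O(n)],\qquad\phi_{\la,S}(x)(g)=x_S^*(gx),$$
so that $\phi_{\la,S}(x_T)=[S:T]$. Let $Y^\la$ be the span of the $x_T$ with $T$
an $O(n)$-standard $\la$-tableau. By Proposition \ref{schur}, $F_\la$ is
injective on $Y^\la$, and the vectors $\phi_{\la,S}(x_\la)=[S:T^\la]$ are
linearly independent. The theorem follows from Lemma \ref{separate}.
\end{proof}

From (\ref{coeff}), for $g\in G$ we have
\begin{equation}\label{action}
\begin{aligned}
g[S:T]&=\sum_U[U:T](g)\,[S:U],\\
{}[S:T]g&=\sum_U[S:U](g)\,[U:T],
\end{aligned}
\end{equation}
where $U$ runs over all tableaux of the shape of $S$ and $T$. So $A(\le\la)$ and
$A(<\la)$ are sub-bimodules. If our order on partitions is chosen to be total,
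they form an exhaustive filtration of $K[O(n)]$.

\begin{theorem}\label{filtration}
If $\la$ is not admissible, then $A(\le\la)=A(<\la)$. If $\la$ is admissible,
there is an isomorphism of $O(n)$-bimodules
$$\Phi:L_O^\la\otimes{}^\la L_O\to A(\le\la)/A(<\la)$$
which sends $[T^\la:T]\otimes[S:T^\la]$ to the class of $[S:T]$, for all
$\la$-tableaux $S$ and $T$.
\end{theorem}
\begin{proof}
The first statement follows from Corollary \ref{span}. For the second, define
$\Phi$ by the given rule when $S$ and $T$ are $O(n)$-standard. It takes a basis
to a basis, by Proposition \ref{schur}, Corollary \ref{span} and Theorem
\ref{basis}.

For arbitrary $S$ and $T$, write $x_T\equiv\sum a_Ux_U$ and
$x_S\equiv\sum b_{U'}x_{U'}$ modulo $R^\la$, where the $U$ and $U'$ are
$O(n)$-standard. Since $F_\la(R^\la)=0$,
$$[T^\la:T]=\sum_Ua_U[T^\la:U],\qquad[S:T^\la]=\sum_{U'}b_{U'}[U':T^\la],$$
while $[S:T]\equiv\sum a_Ub_{U'}[U':U]$ modulo $A(<\la)$ by Lemma
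\ref{transfer}. So the rule holds for all $S$ and $T$. By (\ref{action}), $\Phi$
is then a homomorphism of bimodules.
\end{proof}

\begin{remark}\label{correction}
In the arXiv version of \cite{C}, the rows of the basic tableau are filled with
$\ov1,1,\ov2,2,\ldots$. This choice plays no part in the statement of Theorem
\ref{basis} or in the definition of the filtration, but it does not give the
right Schur modules. For $\la=(2,1)$, the left module it defines contains
$$\sum_{j\in\cI}\bigl(X(\ov1,k)X(1,j)-X(\ov1,j)X(1,k)\bigr)X(\ov1,\bj)
=X(\ov1,k)$$
for each $k\in\cI$, and so contains a copy of $V$. But for $n=3$ and
$K={\mathbb C}$, the left module $A(\le\la)/A(<\la)$ is a sum of irreducible
modules of dimension 5. This is the reason for our choice of $T^\la$.
\end{remark}

\end{document}
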